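\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\hspace*{0.6cm}}

\begin{document}
\title{Topological Degree from Sign Coverings:\\ Sharp Bounds and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Franek and Ratschan proved that the degree $\deg(f,B,0)$ of a continuous
function on a box $B\subseteq\R^n$ is determined once $\partial B$ is divided
into boxes on each of which some component of $f$ has a known non-zero sign. We
prove a sharp quantitative form of this theorem. With $N$ boxes, the largest
possible degree has order $N^{\lfloor n/2\rfloor}$, and for even $n$ it is
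$(1+o(1))(N/2n)^{n/2}$. For fixed $n$, we compute the degree from the signs in
time $N^{\min\{\lfloor n/2\rfloor,\,n/4+1\}}$, up to logarithmic factors. For
$n\geq 6$ this is below the worst-case time of every method that accumulates the
degree in bounded increments, including that of Franek and Ratschan. If $n$ is
part of the input, the problem is $\mathsf{GapP}$-complete, even with only
$O(n)$ boxes.
\end{abstract}

\section{Introduction}

The topological degree goes back to Brouwer. It assigns to a continuous function
$f:B\to\R^n$ with $0\notin f(\partial B)$ an integer that counts the zeros of
$f$ with signs. A non-zero degree forces a zero of $f$, which makes the degree a
basic tool in nonlinear analysis~\cite{FG} and in the automatic verification of
statements about real numbers~\cite{FRZ}.

This paper studies the degree of a function that is known only through a
\emph{sign covering}: a division of the boundary of the box $B$ into $N$ boxes,
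with the signs of some components of $f$ on each of them. Such data are what
interval arithmetic provides. Franek and Ratschan~\cite[Theorem~2.9]{FR} showed
that a sign covering determines the degree exactly when it is \emph{sufficient},
that is, when every box carries at least one sign. Their theorem does not say
how large the degree can be or how much work it takes to find it. With
$r=\lfloor n/2\rfloor$, we prove the following.
\begin{itemize}
\item For fixed $n$, the largest degree determined by $N$ boxes is
$\Theta(N^r)$. For even $n$ it is $(N/2n)^{n/2}+O(N^{(n-1)/2})$
(Theorem~\ref{thm:main}).
\item For fixed $n$, the degree can be computed in time
$N^{\min\{r,\,n/4+1\}}(\log N)^{O(1)}$ (Theorem~\ref{thm:alg}). The
combinatorial algorithm of~\cite{FR} needs $\Omega(N^r)$ steps in the worst
case.
\item For variable $n$, computing the degree is $\mathsf{GapP}$-complete, and it
is $\#\mathsf{W}[1]$-hard with parameter $n$ (Theorem~\ref{thm:hard}).
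\end{itemize}

Degree computation from signs has a long history. Stenger~\cite{Stenger} and
Kearfott~\cite{Kearfott} add up contributions of the simplices of a fine
triangulation of the boundary. Boult and Sikorski~\cite{BS} proved complexity
bounds for functions with a known Lipschitz constant, their upper bound being
based on a uniform grid. Aberth~\cite{Aberth} proposed a recursion on the
dimension that uses interval arithmetic, and Franek and Ratschan~\cite{FR} turned
it into a provably correct algorithm with separate numerical and combinatorial
parts. Chakraborty~\cite{Chak} proved a $\#\mathsf{P}$-hardness result for
polynomial maps given by their coefficients, and noted that the complexity of
the algorithm of~\cite{FR} remained open. Our hardness result applies after all
numerical work is done, with the whole covering as input. We know of no earlier
sharp bound on the degree in terms of $N$.

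Related extremal questions have been studied for triangulations. Apolonskaya and
Musin~\cite{AM} and Ryabichev~\cite{Ryab} ask how few vertices a sphere needs in
order to carry a simplicial map of given degree, and Ryabichev shows that
sublinearly many can suffice. Bihan~\cite{Bihan} bounds the degree of sparse
polynomial maps by means of the upper bound theorem for polytopes. Adamaszek and
Hladk\'y~\cite{AH} prove that joins of cycles have the most faces among large
flag triangulations of odd-dimensional manifolds. Our extremal coverings are
analogues of these joins, and we share with~\cite{AH} the use of extremal graph
theory to find the leading constant. Their theorem does not apply here, since
many more than $n$ boxes of a covering can meet at a point, and the nerve of the
covering need not be a manifold.

Our approach starts from a formula of Stenger's type. We break ties between
boxes along the diagonal direction, as Edelsbrunner and Kerber do for dual
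complexes of box partitions~\cite{EK,Kerber}. The main step is to show that each
non-zero term of the formula can be recovered from at most half of the $n$ boxes
it involves. This is modelled on Seidel's proof of the asymptotic upper bound
theorem~\cite{Seidel}. The algorithm then counts the terms without listing them.
It uses three ideas from database theory: encoding intervals by bit
prefixes~\cite{ACKO}, bounding a branching process by H\"older's
inequality~\cite{NPRR}, and elimination along a tree~\cite{Yan}. The exponent
$n/4+1$ comes from the restrictions that non-overlapping boxes impose on the
resulting counting problem.

Section~2 gives the definitions and the main theorem. Section~3 describes and
analyzes the algorithm. Section~4 contains the hard examples. The proofs of two
combinatorial lemmas are placed in the appendix.

\section{Mathematical Background}

\subsection{Definitions and Notation}

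A \emph{$k$-box} in $\R^n$ is a product of $n$ compact intervals, exactly $k$ of
which have positive length. Throughout, $n\geq2$, $r=\lfloor n/2\rfloor$, $B$ is
an $n$-box, and $f:B\to\R^n$ is continuous with $0\notin f(\partial B)$. The
\emph{faces} of $B$ are its $2n$ faces of dimension $n-1$. In Sections~2 and~3
and in the appendix, constants in $O(\cdot)$ may depend on $n$.

We use the following standard facts (see~\cite{FG} for degree theory). The
number $\deg(f,B,0)$ depends only on the homotopy class of
$f:\partial B\to\R^n\setminus\{0\}$, and equals the degree of the induced map of
spheres. The degree of a simplicial map of spheres is the signed number of
simplices mapped onto any fixed top-dimensional simplex. The degree is
multiplicative under Cartesian products. If $f$ is smooth with non-singular
Jacobian near each of its zeros, the degree is the sum of the signs of the
Jacobian determinants at the zeros.

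\begin{definition}
A \emph{sign covering of size $N$} with respect to $f$ is a set $\A$ of $N$
boxes of dimension $n-1$, together with vectors $SV_a\in\{-1,0,1\}^n$ for
$a\in\A$, such that
\begin{enumerate}
\item the union of the boxes is $\partial B$, and any two of them intersect in
dimension at most $n-2$;
\item if $(SV_a)_i\neq0$, then $f_i$ has sign $(SV_a)_i$ everywhere on $a$.
\end{enumerate}
It is \emph{sufficient} if no $SV_a$ is the zero vector. In that case the
\emph{label} of $a$ is $\lambda(a)=(SV_a)_i\,e_i$, where $i$ is the first index
with $(SV_a)_i\neq0$ and $e_i$ is the $i$-th unit vector.
\end{definition}

This is the notion of~\cite{FR} for the domain $B$. Each box of $\A$ lies in
exactly one face of $B$, and two boxes that meet cannot have opposite labels.

Apply in each coordinate an increasing homeomorphism that sends the endpoints
occurring in $\A$ to consecutive integers. This preserves the degree. So, when
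we analyze a covering, we may assume that all endpoints are integers and that
\[
B=[0,m_1]\times\dots\times[0,m_n],\qquad m_c<2N .
\]

\begin{definition}
A \emph{cell} is a subset $F$ of $\partial B$ that is a product of sets of the
form $\{u\}$ or $[u,u+1]$ with integer $u$. Let $i(F)$ be the first coordinate
$i$ in which the factor of $F$ is $\{0\}$ or $\{m_i\}$. In every coordinate other
than $i(F)$, replace a factor $\{u\}$ by $[u-1,u]$ if $u>0$, and by $[0,1]$ if
$u=0$. This gives an $(n-1)$-dimensional cell $F^*\supseteq F$. The unique box
of $\A$ that contains $F^*$ is the \emph{owner} of $F$.
\end{definition}

\begin{definition}
A \emph{flag} $\Phi$ is a chain of cells $F_0\subset\dots\subset F_{n-1}$ with
$\dim F_j=j$. Its \emph{vertex} is the point $p$ with $F_0=\{p\}$. Its $j$-th
\emph{step}, from $F_{j-1}$ to $F_j$, widens one coordinate, which we denote by
$c_j$. We write $a_j$ for the owner of $F_j$, and call $\Phi$ \emph{proper} if
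$a_0,\dots,a_{n-1}$ are distinct.
\end{definition}

The centres $z_j$ of the cells $F_j$ span a simplex of the barycentric
subdivision of $\partial B$. Its orientation $\eps(\Phi)=\pm1$ is the sign of
$\det(z_0-o,\dots,z_{n-1}-o)$, where $o$ is the centre of $B$. Since
$z_j-z_{j-1}=\pm e_{c_j}/2$, this sign depends only on the order and directions
of the steps and on the face containing $F_{n-1}$.

\subsection{Main Theorem}

Fix a sufficient sign covering of size $N$. We begin with a variant of Stenger's
formula~\cite{Stenger}.

\begin{lemma}\label{lem:formula}
We have
\begin{equation}\label{eq:formula}
\deg(f,B,0)=2^{-n}\sum_{\Phi\ \mathrm{proper}}\eps(\Phi)\,
\det\bigl(\lambda(a_0),\dots,\lambda(a_{n-1})\bigr),
\end{equation}
and each term of the sum is $0$ or $\pm1$. The formula also holds without the
factor $2^{-n}$ if we sum only over flags whose set of labels is
$\{e_1,\dots,e_n\}$.
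\end{lemma}

\begin{proof}
Define $g$ on $\partial B$ by sending the centre of each cell to the label of
its owner and extending affinely over the barycentric subdivision. The owners of
the cells in a chain all contain its smallest cell, so no two of their labels
are opposite. Hence $g$ is a simplicial map to the boundary of the
cross-polytope with vertices $\pm e_1,\dots,\pm e_n$.

Let $x$ lie in the relative interior of the simplex of a chain with largest cell
$F$, and let the owner of $F$ have label $se_i$. Then $sf_i(x)>0$, because
$x\in F$. Also $sg_i(x)>0$, because $se_i$ occurs among the labels of the chain
and $-se_i$ does not. So the straight-line homotopy from $f$ to $g$ avoids $0$.

The simplex of a flag is mapped onto a facet of the cross-polytope exactly when
the determinant in~\eqref{eq:formula} is non-zero. In that case the flag is
proper and the determinant is the orientation $\pm1$ of the image. Counting the
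preimages of one facet gives the last claim, and averaging over all $2^n$ facets
gives~\eqref{eq:formula}.
\end{proof}

For a flag with vertex $p$, let $T=\{i_1<\dots<i_t\}$ be the set of coordinates
$c$ with $p_c\in\{0,m_c\}$, and let $S$ be the set of the other coordinates. Put
$X_j=S\cap\{c_1,\dots,c_j\}$. For a box $a=\prod_c[u_c,v_c]$ containing $p$, put
\[
L(a)=\{c\in S\mid u_c=p_c\},\qquad U(a)=\{c\in S\mid v_c=p_c\}.
\]

\begin{lemma}\label{lem:structure}
Every proper flag has the following properties.
\begin{enumerate}
\item Each $c\in S$ is widened at some step, and its factor becomes
$[p_c,p_c+1]$. The other steps widen $i_1,\dots,i_{t-1}$, in this order. They
cut the sequence $0,\dots,n-1$ into $t$ intervals, which we call \emph{runs}.
For $j$ in the $s$-th run, $a_j$ lies in the face $x_{i_s}=p_{i_s}$.
\item $L(a_j)\subseteq X_j$ and $U(a_j)\subseteq S\setminus X_j$ for all $j$.
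\item If $j<k$ lie in the same run, then $L(a_j)\cap U(a_k)=\emptyset$ and
\[
\emptyset\neq U(a_j)\cap L(a_k)\subseteq\{c_{j+1},\dots,c_k\}.
\]
In particular, $c_h\in U(a_{h-1})\cap L(a_h)$ whenever $c_h\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If step $j$ widens some $c\in S$ to $[p_c-1,p_c]$, or widens some $c\in T$ other
than $i(F_{j-1})$, then $F_j^*=F_{j-1}^*$ and the flag is not proper. The one
coordinate that is never widened belongs to $T$, since
$F_{n-1}\subseteq\partial B$. This proves~1. For $c\in S$, the factor of $F_j^*$
is $[p_c,p_c+1]$ if $c\in X_j$ and $[p_c-1,p_c]$ otherwise, which proves~2.

As $X_j\subseteq X_k$, everything in~3 except the non-emptiness follows from~2.
The boxes $a_j$ and $a_k$ lie in the same face, contain $p$, and meet in
dimension at most $n-2$. So in some coordinate $c$ their intervals have positive
length and share only the point $p_c$. Then $0<p_c<m_c$, and $c$ lies in
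$U(a_j)\cap L(a_k)$ or in $L(a_j)\cap U(a_k)$. The latter set is empty.
\end{proof}

The next two lemmas count the proper flags. They are proved in the appendix. The
\emph{lowest} and \emph{highest corner} of a box are the points formed by its
lower and by its upper endpoints.

\begin{lemma}\label{lem:half}
The $n$ owners of each proper flag $\Phi$ can be partitioned into two sets
$I(\Phi)$ and $J(\Phi)$, possibly empty, such that
\begin{enumerate}
\item the vertex of $\Phi$ is the lowest corner of
$B\cap\bigcap_{a\in I(\Phi)}a$ and the highest corner of
$B\cap\bigcap_{a\in J(\Phi)}a$;
\item each of the maps $\Phi\mapsto I(\Phi)$ and $\Phi\mapsto J(\Phi)$ is
injective.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:turan}
Let $n=2r$. The number of $r$-element subsets of $\A$ that are contained in the
set of owners of some proper flag is at most $(N/r)^r+O(N^{r-1/2})$.
\end{lemma}

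\begin{theorem}\label{thm:main}
Let $\Delta_n(N)$ be the largest value of $|\deg(f,B,0)|$ over all functions $f$
on an $n$-box that have a sufficient sign covering of size at most $N$. For
$n\geq2$ and $N\geq4r+2$,
\[
\left\lfloor\frac{N-2}{4r}\right\rfloor^{r}\ \leq\ \Delta_n(N)\ \leq\
2^{-n}\left(\sum_{j=0}^{r}\binom Nj+\sum_{j=0}^{n-1-r}\binom Nj\right).
\]
Thus $\Delta_n(N)=\Theta(N^{\lfloor n/2\rfloor})$ for every fixed $n$. For even
$n$,
\[
\Delta_n(N)=\left(\frac{N}{2n}\right)^{n/2}+O\bigl(N^{(n-1)/2}\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:formula}, the number of proper flags is at least
$2^n|\deg(f,B,0)|$. Since $|I(\Phi)|+|J(\Phi)|=n$, each proper flag has
$|I(\Phi)|\leq r$ or $|J(\Phi)|\leq n-1-r$. The general upper bound now follows
from the injectivity in Lemma~\ref{lem:half}.

Let $n=2r$. A proper flag with $|I(\Phi)|\neq r$ has fewer than $r$ boxes in
$I(\Phi)$ or in $J(\Phi)$, so there are $O(N^{r-1})$ such flags. By
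Lemmas~\ref{lem:half} and~\ref{lem:turan}, there are at most
$(N/r)^r+O(N^{r-1/2})$ others. Dividing by $2^n=4^r$ gives
$\Delta_n(N)\leq(N/4r)^r+O(N^{r-1/2})$.

For the lower bound, let $m=\lfloor(N-2)/4r\rfloor$. Divide each side of the
square $Q=[0,1]^2$ into $m$ segments, and number the $4m$ endpoints
counterclockwise. Identify the target $\R^2$ with $\C$. Let $g$ take the value
$\mathrm{i}^j(1-\mathrm{i})$ at the $j$-th endpoint and be affine on the
segments, and extend $g$ continuously to $Q$. On the $j$-th segment we have
$\mathrm{Re}(\mathrm{i}^{-j}g)=1$, so one component of $g$ is a non-zero constant
there. The image of $\partial Q$ goes $m$ times around the origin, so
$\deg(g,Q,0)=m$.

Let $f$ be the product of $r$ copies of $g$ and, if $n$ is odd, the identity on
$[-1,1]$. Its degree is $m^r$. Cover the boundary by the $4rm$ boxes obtained by
replacing one factor $Q$ with one of its segments, and for odd $n$ add the two
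faces $x_n=\pm1$. This gives a sufficient sign covering of size at most
$4rm+2\leq N$. Finally, $m^r=(N/4r)^r+O(N^{r-1})$, and $4r=2n$ for even $n$.
\end{proof}

By~\cite[Theorem~2.9]{FR}, only sufficient coverings determine the degree. So
the least size of a sign covering that certifies a degree of absolute value at
least $D$ is $\Theta(D^{1/r})$. For even $n$ it is $(2n+o(1))D^{2/n}$.

\section{Algorithm Description}

\subsection{Informal Description of the Algorithm}

The input is a sufficient sign covering, such as the one produced by the
numerical part of~\cite{FR}. We count comparisons of input endpoints and
operations on integers of $O(\log N)$ bits. The notation $\Ot(\cdot)$ hides a
power of $\log N$ that depends only on $n$. After sorting the endpoints, we
write each integer coordinate with $\ell=\lceil\log_2 2N\rceil$ bits.

For $n\leq5$ we evaluate~\eqref{eq:formula} term by term. By
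Lemma~\ref{lem:half}, it is enough to inspect the flags at the lowest and
highest corners of the intersections of $B$ with at most $r$ boxes of $\A$. For
$n\geq6$ we divide the proper flags into a bounded number of classes, on each of
which the term in~\eqref{eq:formula} is constant, and count the flags in each
class.

\begin{definition}
The \emph{type} of a proper flag consists of the set $T$, the values
$p_c\in\{0,m_c\}$ for $c\in T$, the sequence $c_1,\dots,c_{n-1}$, and the data
$\lambda_j=\lambda(a_j)$, $L_j=L(a_j)$, $U_j=U(a_j)$ for $0\leq j<n$. An
arbitrary collection $\tau$ of such data is \emph{admissible} if $T\neq\emptyset$,
the sequence $c_1,\dots,c_{n-1}$ is as in Lemma~\ref{lem:structure}(1), and the
sets $L_j,U_j$ satisfy Lemma~\ref{lem:structure}(2) and~(3).
\end{definition}

Fix an admissible $\tau$. Each integer vector $(p_c)_{c\in S}$ with $0<p_c<m_c$
determines a flag whose steps are as in Lemma~\ref{lem:structure}(1). All these
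flags have the same orientation $\eps(\tau)$. Let $P_{j,a}$ be the set of vectors
for which the box $a=\prod_c[u_c,v_c]$ owns $F_j$ and has
$(\lambda(a),L(a),U(a))=(\lambda_j,L_j,U_j)$. This set is empty unless $a$ has
label $\lambda_j$, lies in the face of the run of $j$, and satisfies
$p_c\in[u_c,v_c]$ for all $c\in T$. If these conditions hold, $P_{j,a}$ is the
product of integer intervals given by $0<p_c<m_c$ and
\begin{equation}\label{eq:P}
p_c=u_c\ \ (c\in L_j),\qquad p_c=v_c\ \ (c\in U_j),\qquad
u_c<p_c<v_c\ \ (\text{other }c\in S).
\end{equation}
Indeed, \eqref{eq:P} implies $F_j^*\subseteq a$, because $L_j\subseteq X_j$ and
$U_j\cap X_j=\emptyset$.

A \emph{dyadic interval} is the set of $\ell$-bit integers with a given prefix.
An integer interval is the disjoint union of its maximal dyadic subintervals,
and at most two of these have any given length. In this way we split each
$P_{j,a}$ into \emph{pieces}, each described by a tuple of prefixes.

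Let $(\ell_{jc})$ be a matrix with entries in $\{0,\dots,\ell\}$, indexed by
$0\leq j<n$ and $c\in S$. The \emph{table} $R_j$ has as its rows the pieces of
the sets $P_{j,a}$, $a\in\A$, whose prefix lengths are $(\ell_{jc})_{c\in S}$. It
has at most $2^nN$ rows. We say that $R_j$ \emph{reads} the first $\ell_{jc}$
bits of $p_c$. A \emph{solution} is an assignment of the bits that agrees with a
row of every table. We count solutions by branching on the bits that are read by
at least four tables. The problem that remains is close to a tree, and we solve
it directly.

\subsection{Pseudocode}

\begin{tabbing}\hs\=\hs\=\hs\=\kill
\textbf{Function} Main\\
\textbf{Input}: a sufficient sign covering with respect to $f$\\
\textbf{Output}: $\deg(f,B,0)$\\
replace the endpoints in each coordinate by their ranks\\
\textbf{if} $n\leq5$ \textbf{then}\\
\> $V\leftarrow$ the set of lowest and highest corners of the non-empty sets\\
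\>\> $B\cap\bigcap_{a\in E}a$ with $E\subseteq\A$, $|E|\leq r$\\
\> \textbf{return} the value of~\eqref{eq:formula}, summed over the proper flags with vertex in $V$\\
$D\leftarrow0$\\
\textbf{for all} admissible $\tau$ and all matrices $(\ell_{jc})$ \textbf{do}\\
\> build the tables $R=(R_0,\dots,R_{n-1})$\\
\> $D\leftarrow D+\eps(\tau)\det(\lambda_0,\dots,\lambda_{n-1})\cdot\mathrm{Count}(R)$\\
\textbf{return} $2^{-n}D$
\end{tabbing}

For a bit $b$, the tables $R|_{b=0}$ and $R|_{b=1}$ arise by deleting the rows
that give $b$ the other value, and then deleting the column of $b$.

\begin{tabbing}\hs\=\hs\=\kill
\textbf{Function} Count\\
\textbf{Input}: tables $R=(R_0,\dots,R_{n-1})$\\
\textbf{Output}: the number of solutions\\
\textbf{if} some table has no rows \textbf{then return} $0$\\
\textbf{if} some bit $b$ is read by at least four tables \textbf{then}\\
\> \textbf{return} $\mathrm{Count}(R|_{b=0})+\mathrm{Count}(R|_{b=1})$\\
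\textbf{return} the number of solutions, computed as in Lemma~\ref{lem:leaf}
\end{tabbing}

\subsection{Proof of Correctness and Running Time}

For tables $R$, put $\Pi(R)=\prod_j|R_j|^{1/4}$. We first treat the last line of
Count, and then bound the recursion.

\begin{lemma}\label{lem:leaf}
If a call of $\mathrm{Count}$ arising from $\mathrm{Main}$ reaches its last
line, then the number of solutions can be computed in time $\Ot(N\,\Pi(R))$.
\end{lemma}

\begin{proof}
Call a coordinate $c\in S$ \emph{live} if some of its bits remain, and say that a
table \emph{touches} $c$ if it reads a remaining bit of $c$. Tables read
prefixes, so every table that touches $c$ reads the first remaining bit of $c$.
Hence at most three tables touch $c$. All tables are non-empty, so
by~\eqref{eq:P} the table $R_j$ reads all remaining bits of each
$c\in L_j\cup U_j$.

Cut the sequence $0,\dots,n-1$ between $h-1$ and $h$ whenever $c_h$ is not a live
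coordinate, and call the resulting intervals \emph{groups}. Each group lies in a
run. The coordinates of a group $[j,k]$ are $c_{j+1},\dots,c_k$, and its tables
are $R_j,\dots,R_k$. Every live coordinate belongs to exactly one group. We claim
that for each group:
\begin{enumerate}
\item[(a)] at most one of its coordinates is touched by a table outside the
group, and then by only one such table;
\item[(b)] one of its tables reads all remaining bits of all its coordinates.
\end{enumerate}
Let the group have $g$ indices, and hence $g-1$ coordinates. For each such
coordinate $c$, let $\mu_c$ be the number of indices $j$ of the group with
$c\in L_j\cup U_j$. Then $\mu_c\in\{2,3\}$. Since $L_j\cap U_j=\emptyset$, at most
$\mu_c-1$ pairs $j<k$ in the group have $c\in U_j\cap L_k$. By admissibility,
every pair in the group arises in this way from a coordinate of the group.
Therefore
\[
\sum_c(\mu_c-1)\geq\binom g2 .
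\]
If $z$ of the coordinates have $\mu_c=2$, the left side is $2(g-1)-z$. Thus
$0\leq z\leq(g-1)(4-g)/2$, which gives $g\leq4$ and $z\leq1$. Only a coordinate
with $\mu_c=2$ can be touched from outside, and only once, so (a) holds. For
$1\leq g\leq4$ we also get $\sum_c\mu_c\geq\binom g2+g-1>g(g-2)$. So for some
index $j$ of the group, $L_j\cup U_j$ contains all $g-1$ coordinates. This
proves~(b).

Draw an arc from a group $\Gamma$ to another group $\Gamma'$ if a table of
$\Gamma'$ touches a coordinate of $\Gamma$. By (a), all out-degrees are at most
one. So each connected component either is a tree directed towards a root, or
contains exactly one directed cycle. Different components share no bits, and
their numbers of solutions multiply.

Consider a tree, and give every row weight $1$. We preserve the sum, over all
solutions, of the product of the weights of the rows used. Take a group $\Gamma$
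with no incoming arc. Its tables read only bits of its own coordinates, and by
(b) one table lists the $O(N)$ possible assignments of these bits. For each
assignment, multiply the weights of the matching rows in the tables of $\Gamma$,
taking $0$ if a row is missing. If $\Gamma$ is the root, the sum of these
products is the answer. Otherwise let $R'$ be the outside table from (a).
Multiply the weight of each row of $R'$ by the sum of the products over the
assignments that agree with that row. Then delete $\Gamma$, delete the columns of
its bits from $R'$, and merge equal rows of $R'$ by adding their weights. With
sorting, each group takes time $\Ot(N)$.

Now consider a component with a cycle. Each arc of the cycle is due to a
coordinate $c_h$ of its tail, and the tables $R_{h-1}$ and $R_h$ of that group
read all remaining bits of $c_h$. The cycle has at least two arcs, so we obtain at
least four distinct tables. As no table is empty, the smallest of them has at
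most $\Pi(R)$ rows. So the corresponding coordinate $c_h$ has at most $\Pi(R)$
possible values. Substituting a value removes one arc of the cycle and leaves a
tree, for which (a) and (b) still hold. We add up the counts for these trees.
\end{proof}

\begin{theorem}\label{thm:alg}
For every fixed $n\geq2$, the function $\mathrm{Main}$ computes $\deg(f,B,0)$ from
a sufficient sign covering of size $N$ in time
$\Ot\bigl(N^{\min\{\lfloor n/2\rfloor,\ n/4+1\}}\bigr)$.
\end{theorem}

\begin{proof}
The minimum is $r$ for $n\leq5$ and $n/4+1$ for $n\geq6$.

Let $n\leq5$. The result is correct by Lemmas~\ref{lem:formula}
and~\ref{lem:half}. The set $V$ has $O(N^r)$ points, with $O(1)$ flags at each.
To find owners, index unit intervals by their left endpoints, split every box of
$\A$ into products of dyadic intervals within its face, and sort these $\Ot(N)$
products. An $(n-1)$-dimensional cell lies in only $(\ell+1)^{n-1}$ dyadic
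products of its face, so an owner is found in time $\Ot(1)$.

Let $n\geq6$ and fix an admissible $\tau$. A vector in
$\bigcap_j\bigcup_aP_{j,a}$ gives a proper flag: owners in different runs lie in
different faces, and owners in the same run differ because
$U_j\cap L_k\neq\emptyset$. So these vectors correspond bijectively to the proper
flags of type $\tau$. For fixed $j$ the sets $P_{j,a}$ are disjoint, since owners
are unique. Each such vector therefore lies in exactly one piece for each $j$,
and is a solution for exactly one matrix $(\ell_{jc})$. Thus Main
evaluates~\eqref{eq:formula}.

There are $O(1)$ types and at most $(\ell+1)^{n^2}$ matrices, so it remains to
bound one call of Count made by Main. When Count branches, the rows of at least
four tables are divided between the two subproblems, and no table grows.
H\"older's inequality for four factors gives
\[
\Pi(R|_{b=0})+\Pi(R|_{b=1})\leq\Pi(R).
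\]
Hence the values of $\Pi$ at any one depth of the recursion sum to at most
$(2^nN)^{n/4}$. The depth is at most $n\ell$. A call with no empty table has
$\Pi\geq1$, and by Lemma~\ref{lem:leaf} it costs $\Ot(N\Pi)$, not counting its
subcalls. Calls with an empty table are charged to their callers. The total is
$\Ot(N^{n/4+1})$.
\end{proof}

We note three limits of these results. They are proved for a box $B$, which is
the input of the algorithm of~\cite{FR}, whereas the qualitative theorem
of~\cite{FR} covers all oriented cubical sets. For odd $n\geq5$ we determine the
order of $\Delta_n(N)$ but not its leading constant. Finally, the factor hidden
in $\Ot$ is $(\log N)^{O(n^2)}$. The algorithm has not been implemented, and we
claim no practical speed-up.

\section{Hard Examples}

{\it Example 1.} Take the coverings from the proof of Theorem~\ref{thm:main},
which have degree $\Omega(N^r)$. Any method that obtains the degree by adding
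terms of bounded size, one at a time, needs $\Omega(N^r)$ steps on them. This
applies to the function Deg of~\cite{FR}, whichever components and signs it
selects: up to sign, its result is a sum of terms $\pm\frac12$ over an explicit
list of points. So Theorem~\ref{thm:alg} gives a strictly smaller worst-case
exponent for every $n\geq6$. For $n=10$, the exponent is $3.5$ instead of at
least~$5$.

\bigskip\noindent
{\it Example 2.} Small sign coverings can encode sums of products.

\begin{lemma}\label{lem:gadget}
Let $w_1,\dots,w_q:\{0,\dots,m-1\}^k\to\{-1,0,1\}$ be functions, each given by its
table of values on at most three of the variables. In time polynomial in $k,q,m$
one can construct a sufficient sign covering in dimension $n=k+q$, of size at
most $2k+2q(2m+1)^3$, with respect to a function of degree
\[
\sum_{t\in\{0,\dots,m-1\}^k}(-1)^{t_1+\dots+t_k}\prod_{j=1}^q w_j(t).
\]
\end{lemma}

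\begin{proof}
Divide $K=[-\frac12,m-\frac12]$ into $m$ \emph{cores} $[u-\frac14,u+\frac14]$,
$u=0,\dots,m-1$, and $m+1$ closed \emph{gaps}. Extend each $w_j$ to a continuous
function on $K^k$ that depends on the same variables and is constant on every
product of cores. On $B=K^k\times[-1,1]^q$ define
\[
f_i(x,y)=\sin\pi x_i\quad(i\leq k),\qquad
f_{k+j}(x,y)=w_j(x)\,y_j+1-w_j(x)^2\quad(j\leq q).
\]
The zeros of $f$ are the points $(t,0)$ such that $t$ is integral and all
$w_j(t)$ are non-zero. Near such a point $f$ is smooth, and its Jacobian at the
point is diagonal with entries $(-1)^{t_i}\pi$ and $w_j(t)$. This gives the
stated degree.

On a face where $x_i$ is constant, $f_i=\pm1$ is constant, so one box suffices.
Divide each face $y_j=\pm1$ into at most $(2m+1)^3$ boxes, by splitting the
variables of $w_j$ into cores and gaps. If such a box has a gap in the variable
$x_i$, then $f_i$ has a known non-zero sign on it. Otherwise $w_j$ is a known
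constant in $\{-1,0,1\}$ on the box, and $f_{k+j}$ is a known constant $\pm1$.
\end{proof}

Recall that $\mathsf{GapP}$ is the class of differences of two $\#\mathsf{P}$
functions~\cite{FFK}. In the next theorem, $n$ is part of the input and the
endpoints are rational numbers written in binary.

\begin{theorem}\label{thm:hard}
Computing the degree from a sufficient sign covering is $\mathsf{GapP}$-complete
under polynomial-time reductions that preserve the value, even for coverings of
size $N\leq250n$. With parameter $n$, the problem is $\#\mathsf{W}[1]$-hard.
\end{theorem}

\begin{proof}
A flag is described by polynomially many bits, and its owners and orientation
can be found in polynomial time. By the last claim of Lemma~\ref{lem:formula},
the degree is the number of flags with label set $\{e_1,\dots,e_n\}$ and term
$+1$, minus the number of those with term $-1$. So the problem is in
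$\mathsf{GapP}$.

In Lemma~\ref{lem:gadget} we can cancel the sign $(-1)^{t_1+\dots+t_k}$ by adding
the $k$ factors $(-1)^{t_i}$ to the list of the $w_j$. We do so in both
reductions below.

Let $G_0,G_1\in\#\mathsf{P}$. From an input $\xi$, the parsimonious Cook--Levin
reduction gives a CNF formula in variables $t_1,\dots,t_k$, with at most three
literals per clause, that has $G_0(\xi)$ satisfying assignments with $t_1=0$ and
$G_1(\xi)$ with $t_1=1$. Take $m=2$, and take as factors $(-1)^{t_1}$ and the
truth values of the clauses. The degree is $G_0(\xi)-G_1(\xi)$, and
$N\leq2k+250q\leq250n$.

Next, take a graph on the vertices $0,\dots,m-1$. For $1\leq i<j\leq k$, use the
factor that is $1$ if $t_i<t_j$ and these two vertices are adjacent, and $0$
otherwise. The degree is the number of $k$-cliques, and $n=2k+\binom k2$.
Counting $k$-cliques is $\#\mathsf{W}[1]$-complete with parameter
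$k$~\cite{FlumGrohe}.
\end{proof}

Thus the exponent in Theorem~\ref{thm:alg} cannot be replaced by a constant, with
a single algorithm and a computable factor depending on $n$, unless
$\#\mathsf{W}[1]=\mathsf{FPT}$.

\appendix

\section{Proof of Lemma~\ref{lem:half}}

Fix a proper flag, and write $L_j=L(a_j)$ and $U_j=U(a_j)$.

\medskip\noindent
{\it The partition.} We define \emph{segments} recursively. Every run is a
segment. The \emph{pivot} of a segment $[j,k]$ with $j<k$ is the smallest element
of $U_j\cap L_k$. By Lemma~\ref{lem:structure}(3), it exists and equals $c_h$ for
some $h$ with $j<h\leq k$. The \emph{left part} $[j,h-1]$ and the \emph{right
part} $[h,k]$ are again segments.

Each index $j$ ends up as a one-element segment. We put $a_j$ into $J$ if this
segment is a left part, and into $I$ if it is a right part. If it is a whole run,
say the $s$-th, we put $a_j$ into $J$ when $p_{i_s}=0$, and into $I$ when
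$p_{i_s}=m_{i_s}$. By induction, every segment $[j,k]$ with $j<k$ has $a_j\in J$
and $a_k\in I$.

For every segment $[j,k]$ we have
\begin{equation}\label{eq:ends}
X_k=X_j\cup\bigcup_{\substack{j\leq l\leq k\\ a_l\in I}}L_l,
\qquad
X_j=X_k\setminus\bigcup_{\substack{j\leq l\leq k\\ a_l\in J}}U_l .
\end{equation}
Indeed, Lemma~\ref{lem:structure}(2) gives $L_l\subseteq X_k$ and
$U_l\cap X_j=\emptyset$ for $j\leq l\leq k$. Conversely, each element of
$X_k\setminus X_j$ is the pivot of a segment $[j',k']\subseteq[j,k]$. It lies in
$L_{k'}$ and in $U_{j'}$, and we have $a_{k'}\in I$ and $a_{j'}\in J$.

\medskip\noindent
{\it The corners.} All owners contain $p$. So it suffices to show that each $p_c$
is the lower endpoint of $B$ or of a box of $I$, and also the upper endpoint of
$B$ or of a box of $J$. Every $c\in S$ is a pivot, so both statements hold for
it. Let $c=i_s$. If $p_c=0$, it is the lower endpoint of $B$, and the $s$-th run
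contains a box of $J$, whose $c$-th factor is $\{0\}$. If $p_c=m_c$, it is the
upper endpoint of $B$, and the $s$-th run contains a box of $I$, whose $c$-th
factor is $\{m_c\}$.

\medskip\noindent
{\it Recovering the flag from $I$.} The set $I$ determines $p$, and hence $T$,
$S$, and the sets $L(a),U(a)$ for $a\in I$. The run of a box is given by its
face. By Lemma~\ref{lem:structure}(3), a box $a$ precedes a box $a'$ of the same
run exactly when $U(a)\cap L(a')\neq\emptyset$. So we know the boxes of $I$ in
each run, in their order.

The first run begins with $X_0=\emptyset$, and each later run begins with the set
$X_l$ with which the previous run ended. So the first identity
in~\eqref{eq:ends} determines, one run after another, the sets $X_j$ and $X_k$ at
the two ends of every run. It also determines the length
$k-j=|X_k\setminus X_j|$.

Suppose that, for a segment $[j,k]$ with $j<k$, we know $X_j$, $X_k$ and the boxes
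of $I$ in the segment. We show that the same data are determined for its two
parts. A cell $F_l$ is determined by $p$, the run and $X_l$. So we know the owners
$a_j$ and $a_k$, and hence the pivot $c=c_h$, though not yet the index $h$. For
$l\geq h$ we have $c\in X_l$, so $c\notin U_l$. If the left part has one element,
it contains no box of $I$. Otherwise its last box $a_{h-1}$ belongs to $I$ and has
$c\in U_{h-1}$. Therefore the boxes of $I$ in the left part are those up to and
including the last one in the segment with $c\in U(a)$, and there are none if no
such box exists. Now~\eqref{eq:ends}, applied to the left part, gives $X_{h-1}$.
Then $X_h=X_{h-1}\cup\{c\}$ and $h=j+|X_h\setminus X_j|$. By recursion we obtain
all the sets $X_l$, and so the flag.

\medskip\noindent
{\it Recovering the flag from $J$.} As before, $J$ determines $p$ and the order of
its boxes in each run. The last run ends with $X_{n-1}=S$, and the second
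identity in~\eqref{eq:ends} gives the end sets of all runs, from the last to the
first. In a segment with pivot $c=c_h$, we have $c\notin L_l$ for $l<h$. If the
right part has one element, it contains no box of $J$. Otherwise its first box
$a_h$ belongs to $J$ and has $c\in L_h$. So the boxes of $J$ in the right part are
those from the first one in the segment with $c\in L(a)$ onwards.
Then~\eqref{eq:ends} gives $X_h$, we have $X_{h-1}=X_h\setminus\{c\}$, and the
recursion continues. \qed

\section{Proof of Lemma~\ref{lem:turan}}

Let $H$ be the family of $r$-element sets in the lemma. Let $G$ be the graph on
$\A$ in which two boxes are adjacent if they meet. The members of $H$ are cliques
of $G$. An \emph{extension} is a pair $(E,v)$ with $E\in H$ and
$v\in\A\setminus E$ such that $E\cup\{v\}$ is a clique. We first show that there
are only $O(N^r)$ extensions.

Let $E$ consist of $r$ owners of a proper flag with vertex $p$. For each run that
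contains a box of $E$, mark the coordinate $i_s$ of its face. For any two boxes
$a_j,a_k$ of $E$, $j<k$, that lie in the same run with no box of $E$ between
them, mark one coordinate in $U(a_j)\cap L(a_k)$. This coordinate lies in
$\{c_{j+1},\dots,c_k\}\subseteq S$, so all the marked coordinates are distinct.
There are exactly $r$ of them. In a marked coordinate $c$, every common point of
the boxes of $E$ has the value $p_c$. This value is $0$, or $m_c$, or an endpoint
of two different boxes of $E$.

Now let $(E,v)$ be an extension. Pairwise intersecting intervals have a common
point, so the $r+1$ boxes have a non-empty intersection. Let $y$ be its lowest
corner. For each of the $n-r=r$ unmarked coordinates $c$, choose one of the
$r+1$ boxes that has lower endpoint $y_c$. Some box $b$ is never chosen. Every
coordinate $y_c$, marked or not, is then $0$, or $m_c$, or an endpoint of one of
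the $r$ boxes other than $b$.

There are at most $\binom Nr$ choices for those $r$ boxes, and then at most
$(2r+2)^n$ choices for $y$. The box $b$ contains one of the at most $n2^{n-1}$
cells of dimension $n-1$ at $y$, and this cell determines $b$. Finally, $v$ is
one of the $r+1$ boxes. So there are $O(N^r)$ extensions.

We now use a theorem of Byskov~\cite{Byskov}: a graph on $M$ vertices has at most
$\lfloor M/r\rfloor^{r-\rho}(\lfloor M/r\rfloor+1)^{\rho}$ maximal independent
sets of size $r$, where $\rho=M\bmod r$. Passing to the complement and using the
inequality of arithmetic and geometric means, we see that such a graph has at
most $(M/r)^r$ maximal cliques of size~$r$.

Let $N$ be large, let $M=\lceil\sqrt N\rceil$, and choose an $M$-element set
$W\subseteq\A$ uniformly at random. Let $\pi_k$ be the probability that $W$
contains a given $k$-element set. A member $E$ of $H$ contained in $W$ either is
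a maximal clique of the subgraph induced on $W$, or has an extension $(E,v)$ with
$v\in W$. Taking expectations,
\[
\pi_r\,|H|\leq(M/r)^r+\pi_{r+1}\cdot O(N^r).
\]
Here $\pi_r\geq((M-r)/N)^r$ and $\pi_{r+1}/\pi_r=(M-r)/(N-r)\leq M/N$. Therefore
\[
|H|\leq\Bigl(\frac Nr\Bigr)^r\Bigl(\frac{M}{M-r}\Bigr)^r+O(MN^{r-1})
=\Bigl(\frac Nr\Bigr)^r+O(N^{r-1/2}),
\]
as claimed. \qed

\end{document}
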